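# Separating quasi-lines in finitely generated groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a finitely generated group with Cayley graph $X$. A map $\ell$ from $\mathbb Z$, $\mathbb N$ or $\mathbb Z/m$ to $G$ is *$(r,\theta)$-uniform* if
$$d(\ell(i),\ell(i+1))\le r,\qquad |i-j|\le\theta\big(d(\ell(i),\ell(j))\big),$$
where $\theta$ is nondecreasing. Up to finite Hausdorff distance, these maps are the *quasi-lines*, *half-quasi-lines* and *quasi-circles* of [P2].

A set $Z$ *coarsely separates* $G$ if some $X\setminus N_a(Z)$ has two *deep* components, meaning components contained in no bounded neighbourhood of $Z$. A sequence of quasi-circles $C_n$, with common $(r,\theta)$ and lengths tending to infinity, coarsely separates $G$ if, for a fixed $a$, two components of $X\setminus N_a(C_n)$ are not contained in $N_n(C_n)$.

### Previous results

Papasoglu [P1] proved that a one-ended finitely presented group, not virtually a surface group, splits over a two-ended subgroup if and only if a quasi-line coarsely separates it. In [P2] he showed that this fails for finitely generated groups: $\mathbb Z_2\wr\mathbb Z$ is coarsely separated by a half-quasi-line, by a quasi-line, and by quasi-circles.

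That example has two limitations. First, the group still splits, over a locally finite subgroup. Second, its separating lines must be exponentially distorted: Bensaid, Genevois and Tessera [BGT1] proved that no subset of subexponential growth coarsely separates it. They later asked whether a finitely generated group coarsely separated by an $n$-dimensional quasiflat virtually splits over a virtually abelian subgroup of rank $n$ [BGT2, Question 1.7].

Groups with no splitting were known to admit other kinds of separating sets. Examples are sets of asymptotic dimension one in certain hyperbolic groups [DP], and subgroups of the Grigorchuk group (see [BGT2]). On the positive side, Margolis's splitting theorems [Mar] assume homological finiteness. MacManus [Mac] recognises virtual surface groups among finitely generated groups, assuming that *every* quasi-geodesic uniformly bisects the group.

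### New results

The first two theorems remove the two limitations, one each.

**Theorem A.** *For every nontrivial finite group $F$ and every infinite finitely generated group $H$, the group $F\wr H$ is coarsely separated by a half-quasi-line and by a quasi-line.*

Taking $H$ to be an infinite Burnside group gives a one-ended group of **finite exponent** that is coarsely separated by a quasi-line. It has no two-ended subgroup. None of its finite-index subgroups splits over anything, because finitely generated torsion groups have Serre's property FA.

**Theorem B.** *Let $\varphi:\mathbb N\to[0,\infty)$ be nondecreasing and unbounded. There are a one-ended finitely generated group $G$ and an edge path $\gamma:\mathbb Z\to G$ such that:*

1. *$d(\gamma(s),\gamma(t))\ge |s-t|-\varphi(|s-t|)$ for all $s,t$;*
2. *both $\gamma(\mathbb N)$ and $\gamma(\mathbb Z)$ coarsely separate $G$;*
3. *for every $n\ge1$, every edge group of every nontrivial splitting of a finite-index subgroup of $G\times\mathbb Z^{n-1}$ contains an infinite torsion group.*

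So the separating line can be a quasi-geodesic whose additive error grows arbitrarily slowly. For sublinear $\varphi$, the quasiflat $\gamma\times\mathbb Z^{n-1}$ answers [BGT2, Question 1.7] negatively for every $n\geq1$, reading "virtually abelian of rank $n$" as "virtually $\mathbb Z^n$".

The third theorem identifies a feature that every counterexample must have. Fix a field $k$. A $k$-valued $1$-cochain on $X$ is *$R$-closed* if it vanishes on all loops of length at most $R$. It is *exact* if it vanishes on all loops, that is, if it equals $\delta f$ for some $f:G\to k$. Say that $G$ has **property (L)** if, for some $k$ and $R$, every finitely supported $R$-closed cochain is exact. This is a cohomological condition in the spirit of local one-endedness [Ge].

**Theorem C.** *Let $G$ be a one-ended finitely generated group with property (L).*

* *(a) No half-quasi-line coarsely separates $G$.*
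* *(b) A quasi-line coarsely separates $G$ if and only if $G$ splits over a two-ended subgroup or is virtually a surface group.*
* *(c) A sequence of quasi-circles coarsely separates $G$ if and only if $G$ is virtually a surface group.*

**Corollary D.** *Statements (a)–(c) hold for every one-ended finitely generated group quasi-isometric to a finitely generated group of one of the following kinds:*

* *linear in characteristic zero;*
* *locally indicable;*
* *elementary amenable, with finite subgroups of bounded order;*
* *torsion-free and satisfying the strong Atiyah conjecture;*
* *of type $FP_2$ over some field.*

*If such a group splits over a two-ended subgroup and is not virtually a surface group, then every finitely generated group quasi-isometric to it splits over a two-ended subgroup.*

This contains the characterisation in [P1], which we do not use. The first four classes require no finiteness condition beyond finite generation.

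Question 1 of [P2] asks about half-quasi-lines and quasi-circles in groups that no set of asymptotic dimension zero coarsely separates. Property (L) implies that hypothesis (see the remark in §5). Theorem C answers the question under (L), with the necessary exception of virtual surface groups. I do not settle it in full generality.

### Tools and credit

We use the following three theorems.

* **Dunwoody–Swenson [DS].** A one-ended finitely generated group with an infinite cyclic subgroup $J$ such that $J\backslash X$ has at least two ends splits over a two-ended subgroup or is virtually a surface group.
* **Bowditch [Bo].** If $K$ is $FP_2$ over a field $k$ and $H^2(K;kK)$ has a one-dimensional invariant subspace, then $K$ is virtually a surface group.
* **Manning [Man].** A connected graph is quasi-isometric to a tree if there is $\Delta$ such that every path passes within $\Delta$ of the midpoint of any geodesic with the same endpoints. A finitely generated group quasi-isometric to a tree is virtually free.

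The proof of Theorem A develops Papasoglu's counter construction, replacing his auxiliary lamps by a greedily chosen error-correcting code. The use of $H^2(G;kG)$ and winding numbers in §6 follows Farrell [F] and Bowditch. As I recall, Kleiner's unpublished approach to the finitely presented case, cited in [P2], is also cohomological. Case 2 of §7 is a form of Kneser's finiteness argument.

## 2. Proof of Theorem A

Write elements of $F\wr H$ as $(b,y)$, where $b:H\to F$ is a finitely supported configuration and $y\in H$ is the cursor. A generator either moves the cursor or changes the lamp under it. Enumerate $H=\{h_1,h_2,\dots\}$ by nondecreasing length.

Put $n=|F|^2\ge4$. Using a cyclic Gray code, identify $F^2$ with $\mathbb Z/n$ so that the identity is $0$ and consecutive elements differ in one coordinate. The *$j$-th digit* of $b$ is $(b(h_{2j-1}),b(h_{2j}))\in\mathbb Z/n$.

A *$j$-block* is a set of configurations obtained by fixing all digits above $j$. It is a union of $n$ blocks of level $j-1$. A *$j$-move* changes digit $j$ by $\pm1$: the cursor goes from $1$ along a geodesic to the relevant lamp, changes it, and returns. Each move is a geodesic in $F\wr H$.

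Call two configurations *$j$-close* if they differ in at most $\sqrt j$ lamps, all among $h_1,\dots,h_{j^2}$. At most $V_j=(|F|j^2)^{\sqrt j}$ configurations are $j$-close to a given one. Choose $j_0\ge3$ such that
$$2V_j(2nV_j+1)<2^{j-2}\qquad(j\ge j_0).\tag{1}$$

**Construction of finite tours.** We build a path $P_m$ made of moves that visits $(b,1)$ once for each $b$ in the $m$-block of the trivial configuration. We work downwards from $j=m$ and maintain this invariant:

> Every $j$-block has an entry and an exit. They differ by $\pm1$ in digit $j$, and by an element of $2(\mathbb Z/n)$ in each lower digit.

Order the $n$ sub-blocks by going the long way round $\mathbb Z/n$ from the entry to the exit. Join consecutive sub-blocks by $j$-moves. It remains to choose the lower digits of these moves.

Two elements differing by an element of $2(\mathbb Z/n)$ are joined by a walk of exactly $n$ steps $\pm1$. Use such a walk from the entry to the exit to prescribe digit $j-1$ of the $n-1$ moves. Each digit $i\le j-2$ of each move may be chosen freely in the coset of $2(\mathbb Z/n)$ containing digit $i$ of the entry. This preserves the invariant and leaves at least $2^{j-2}$ choices for each move.

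Choose the moves one at a time. For $j\ge j_0$ require:

> $(*)$ Neither endpoint of a new $j$-move is $j$-close to the trivial configuration or to an endpoint of a previously chosen move.

Only endpoints in at most $V_j$ of the $j$-blocks are relevant to $(*)$. Each $j$-block contains at most $2n$ endpoints of moves of level at least $j$. Each forbidden configuration excludes at most $2V_j$ choices. So (1) shows that a choice exists.

**The tours are uniformly embedded.** Fix $s$, and choose $J\ge j_0$ with $\sqrt J\ge 2|B_H(s+1)|$. Suppose points $(b,y)$ and $(b',y')$ of $P_m$ are at distance at most $s$. Let them lie on moves $\mu,\mu'$ of levels $j\le j'$. Then $b,b'$ are endpoint configurations of these moves, and they differ only in $B_H(y,s)$.

Suppose $j\ge J$. The ball $B_H(y,s)$ lies in $B_H(1,|h_{2j}|+s)$, which has at most $2j|B_H(s+1)|\le j^2$ elements. Hence $b,b'$ are $j$-close, and $(*)$ forces $\mu=\mu'$. The two points are then at most $s$ apart along $P_m$.

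Suppose $j<J$. The points are within time $|h_{2J}|+s$ of the visits to $(b,1)$ and $(b',1)$. Also $b,b'$ lie in a common $i$-block, where $i$ depends only on $s$. Each $i$-block is toured consecutively, in time bounded in terms of $i$.

So all the $P_m$ are $(1,\theta)$-uniform for a single $\theta$.

**Passing to the limit.** For a half-line, let $P_m$ start at the trivial configuration. For a line, give its entry and exit top digits $1$ and $2$, and lower digits $0$. Then the trivial configuration is increasingly far from both ends of $P_m$.

Base the paths at the identity and take a convergent subsequence. The limit $P$ is a half-quasi-line or a quasi-line. It contains every $(b,1)$, because each block is toured in bounded time.

**Separation.** Fix a geodesic ray $\xi$ from $1$ in $H$ and a configuration $b$. We claim that
$$d\big((b,\xi(t)),P\big)\to\infty.$$
Suppose $(b,\xi(t))$ is within $s$ of a point $(b',y')$ on a $j$-move of some $P_m$. Then $|h_{2j}|\ge t-s$, and $b'$ is supported in $\operatorname{supp}b\cup B_H(y',s)$. For large $t$, independently of $m$, this makes $b'$ $j$-close to the trivial configuration. That contradicts $(*)$ and proves the claim.

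Thus a tail of each ray $(b,\xi(t))$ lies in a deep component of the complement of $P$. Changing the lamp at $1$ requires a visit to $P$. So two configurations with different values at $1$ give different deep components. ∎

## 3. Proof of Theorem B

Following P. Hall, let $E\le GL_3(\mathbb F_2[x^{\pm1}])$ be generated by $\operatorname{diag}(1,x,1)$ and the elementary matrices $e_{12}(1),e_{23}(1)$. The matrices $e_{13}(p)$ form an infinite central elementary abelian $2$-subgroup. Let $\Lambda$ be free on $u,v$. Give $M=E\times\Lambda$ the union of the two generating sets, so that word lengths add.

Define words by letting $P_0$ be empty and
$$a_j=v^{j-1}u^{n_j},\qquad Q_j=a_j\sigma_ja_j^{-1},\qquad P_j=P_{j-1}Q_jP_{j-1}.$$
Write $L_j$ for the length of $P_j$. At stage $j$, first choose $n_j\ge1$ with $\varphi(n_j)\ge8L_{j-1}$. Then choose a geodesic word $\sigma_j$ for a central involution $x_j\in E\setminus\langle x_1,\dots,x_{j-1}\rangle$, so long that
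$$\varphi(|\sigma_j|)\ge 8L_{j-1}+8|a_j|+4j.$$

Let $\gamma$ spell the bi-infinite word $\cdots vvv\,P_\infty$, with $\gamma(0)=1$ at the start of $P_\infty=\lim P_j$. By induction, $P_j$ represents $x_j$, and every element of $\langle x_1,\dots,x_j\rangle$ is represented by a prefix of $P_j$. Hence $\gamma(\mathbb N)$ contains $C=\langle x_1,x_2,\dots\rangle$. Put
$$G=\langle M,\tau\mid[\tau,C]=1\rangle.$$
Killing $\tau$ retracts $G$ onto $M$, so $M$ is isometrically embedded.

**Proof of 1.** Let $q$ be a subword of length $N$. Its *defect* is $N$ minus the length of the element it represents. This is the sum of the defects of its $E$-letters and of its $\Lambda$-letters. We bound each by $\varphi(N)/2$.

*The $E$-letters.* If $q$ meets at most one occurrence of a word $\sigma_j$, this defect is zero. Otherwise take the occurrence of largest index $j$ that $q$ meets. It is unique, because two copies of $Q_j$ are separated by some $Q_l$ with $l>j$. Then $q$ contains an adjacent $a_j^{\pm1}$, so $N\ge n_j$. All other $E$-letters of $q$ lie in the two adjacent copies of $P_{j-1}$. The defect is therefore at most $4L_{j-1}\le\varphi(N)/2$.

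*The $\Lambda$-letters.* Suppose $q$ contains no whole $\sigma_i$. Then these letters form a subword of $\cdots vva_1$, or of $a_k^{-1}a_l$ with exactly one of $k,l$ equal to $1$. These words are reduced.

Otherwise let $i$ be the largest index such that $q$ contains a whole $\sigma_i$. The surrounding copy of $P_i$ is flanked either by $Q_k$ and $Q_l$, with $k\ne l$ and $\min(k,l)=i+1$, or by $\cdots vv$ and $Q_{i+1}$. The $\Lambda$-letters of $q$ form a word $q_1q_2q_3$, where:

* $q_1$ is a suffix of $a_k^{-1}$ or of $\cdots vv$;
* $q_2$ comes from $P_i$, so $|q_2|\le2L_{i-1}+2|a_i|$;
* $q_3$ is a prefix of $a_l$.

If $q_1$ and $q_3$ are both nonempty, then $q_2$ represents $1$, and at most $i$ letters of $q_1$ cancel against $q_3$. In all cases the defect is at most $2|q_2|+2i\le\varphi(|\sigma_i|)/2\le\varphi(N)/2$.

**Proof of 2.** The homomorphism $G\to\mathbb Z$ killing $M$ shows that $d(\tau^m,M)=|m|$. By the normal form for HNN extensions, every path from $\tau$ to $\tau^{-1}$ uses an edge $(c,c\tau)$ with $c\in C$. So any set between $C$ and $M$ separates the positive and negative powers of $\tau$ into different deep components.

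**Proof of 3.** Let $G'$ have finite index in $G\times\mathbb Z^{n-1}$ and act minimally on a tree without inversions. The group $C\cap G'$ is infinite, central and torsion. Each of its elements fixes a nonempty $G'$-invariant subtree, and hence acts trivially. So $C\cap G'$ lies in every edge group. In particular $G$ is one-ended, by Stallings' theorem. ∎

## 4. Groups with property (L)

**Lemma 1.** *Property (L) is a quasi-isometry invariant. It holds if $G$ is $FP_2$ over $k$, or if $kG$ embeds in a left Noetherian ring.*

*Proof.* Extend quasi-inverse quasi-isometries to maps $\alpha:X\to X'$ and $\alpha':X'\to X$ that send edges to paths of bounded length. Suppose $X$ has (L). If $c$ is finitely supported and $R'$-closed on $X'$, with $R'$ large, then $\alpha^*c$ is exact. For every loop $\beta$ in $X'$, the cycle $\beta-\alpha\alpha'\beta$ is a sum of loops of bounded length. Hence $\langle c,\beta\rangle=\langle\alpha^*c,\alpha'\beta\rangle=0$.

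If $G$ is $FP_2$ over $k$, then loops of bounded length span all $1$-cycles, so (L) holds.

Now let $kG\subset\mathcal D$ with $\mathcal D$ left Noetherian. Identify $C_1(X;k)$ with $(kG)^S$, where $S$ is the generating set. The $\mathcal D$-submodule of $\mathcal D^S$ generated by all loops is generated by those of length at most some $R$. A finitely supported cochain $c$ defines the left $kG$-linear map
$$(kG)^S\to kG,\qquad \beta\mapsto\sum_g\langle c,g^{-1}\beta\rangle g,$$
which extends $\mathcal D$-linearly to $\mathcal D^S$. If $c$ is $R$-closed, this map kills the short loops, and hence all loops. ∎

Corollary D follows from Lemma 1 and Theorem C, because $\mathbb QG$ embeds in a Noetherian ring in each of the first four cases:

* A finitely generated linear group in characteristic zero embeds in some $GL_d(\mathbb Z_p)$ [Ca], and $\mathbb Z_p[[GL_d(\mathbb Z_p)]][1/p]$ is Noetherian [La].
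* For locally indicable groups [JL], and for torsion-free groups satisfying the strong Atiyah conjecture [Li], $\mathbb QG$ embeds in a division ring.
* For elementary amenable groups with finite subgroups of bounded order, $\mathbb QG$ has an Artinian ring of fractions [KLM].

## 5. Walls and their classes

From now on $G$ is one-ended and has (L) with constant $R$. Let $X_R$ be the Cayley complex with a $2$-cell for every based loop of length at most $R$. If $G$ is $FP_2$ over $k$, enlarge $R$ so that $H_1(X_R;k)=0$.

Call a cochain *finite* if it has finite support, and write $d$ for the coboundary on $1$-cochains. Property (L) and one-endedness give:
$$\text{if $c$ is finite and $dc=0$, then $c=\delta f$ with $f$ finite.}\tag{2}$$

A *wall* consists of an $(r,\theta)$-uniform map $\ell$, finite $1$-cochains $c_i$, and a function $f$ with $\sum_i c_i=\delta f$. We require the cochains $\ell(i)^{-1}c_i$ to lie in a finite set. That set, together with $(r,\theta)$, is the *type* of the wall. The wall is *essential* if $f$ is nonconstant outside every bounded neighbourhood of $\ell$.

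For $A\subset G$, let $\partial A$ be the set of edges joining $A$ to its complement. If $\partial A\subset N_a(\ell)$, we obtain a wall with $f=1_A$ by assigning each edge of $\partial A$ to a nearby $\ell(i)$. So a separating quasi-line or half-quasi-line gives an essential wall, and a separating sequence of quasi-circles gives walls of one type.

For a line or half-line, put
$$w_t=d\Big(\sum_{i\ge t}c_i\Big).$$
The indices $i$ for which $c_i$ meets a given $2$-cell lie in an interval of bounded length, and their contributions sum to zero. So $w_t$ vanishes on that cell unless the interval straddles $t$. This local description also defines $w_t$ for long circles.

The cochains $\ell(t)^{-1}w_t$ lie in a finite set $\mathcal W$ of finite cochains, depending only on the type. Also $dc_t=w_t-w_{t+1}$. So the *class*
$$\omega=[w_t]\in H^2_c(X_R;k)$$
is independent of $t$.

**Lemma 2.** *If $\omega=0$, then $f$ is constant outside $N_D(\ell)$, where $D$ depends only on the type. A wall indexed by $\mathbb Z$ is essential if and only if $\omega\neq0$.*

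*Proof.* Choose a finite primitive for each member of $\mathcal W$ that has one, choosing $0$ for $0$. If $\omega=0$, translating these gives $b_t$ with $db_t=w_t$. The cochains $z_t=c_t-b_t+b_{t+1}$ are closed, and there are finitely many possibilities for $\ell(t)^{-1}z_t$. By (2), $z_t=\delta f_t$ with $f_t$ supported in $B(\ell(t),D)$. Since $\sum z_t=\delta f$, the function $f-\sum f_t$ is constant.

Conversely, suppose the wall is indexed by $\mathbb Z$ and, after subtracting a constant, $f$ vanishes outside $N_a(\ell)$. Let $f^+$ be its restriction to $N_a(\ell(\mathbb N))$, extended by zero. Then $\sum_{i\ge0}c_i-\delta f^+$ is a finite primitive of $w_0$. ∎

For a half-line, $w_0=0$. So no wall indexed by $\mathbb N$ is essential. **This proves Theorem C(a).**

*Remark.* The same argument excludes separating sets of asymptotic dimension zero. For such a set, $\delta1_A$ is a sum of uniformly bounded pieces more than $R$ apart, and each piece is closed.

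Now fix a type and a class $\omega\ne0$. The set of $x\in G$ such that $x^{-1}\omega$ is represented in $\mathcal W$ is a finite disjoint union $\bigsqcup_j\operatorname{Stab}(\omega)x_j$. A wall of this type and class therefore has $\ell(t)=k_tx_{j(t)}$, where $k_t\in\operatorname{Stab}(\omega)$ and the lengths $|k_t^{-1}k_{t+1}|$ are uniformly bounded.

Let $K$ be generated by the elements of $\operatorname{Stab}(\omega)$ within that length bound. Then $K$ is finitely generated and fixes $\omega$. After translation by $k_0^{-1}$, every such wall satisfies
$$\operatorname{im}\ell\subset Y:=\bigsqcup_jKx_j.\tag{3}$$

## 6. The stabiliser of a class

**Proposition 3.** *Let a finitely generated subgroup $K\le G$ fix a nonzero class $\omega\in H_c^2(X_R;k)$. If $K$ has infinite index, it is virtually free. If it has finite index, $G$ is virtually a surface group.*

*Proof.* Let $w$ represent $\omega$. For each generator $s$ of $K$, choose a finite $p_s$ with $dp_s=w-sw$. Summing translates along a path $\gamma$ from $x$ to $y$ in the Cayley graph of $K$ gives a finite cochain $p(\gamma)$ with
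$$dp(\gamma)=xw-yw.$$
It is supported in $N_a(\gamma)$ for a fixed $a$. For a loop $\lambda$, (2) gives $p(\lambda)=\delta f_\lambda$ with $f_\lambda$ finite.

**Infinite index.** The components of $X\setminus N_a(K)$ fall into finitely many $K$-orbits. So some component is deep, and the components that are not deep lie in a bounded neighbourhood of $K$. Hence every vertex is within some fixed distance $D_0$ of a deep component.

The function $f_\lambda$ is constant on each deep component, and so is zero there. Consequently
$$\operatorname{supp}f_\lambda\subset N_D(\lambda),\qquad D=a+D_0,\tag{4}$$
for every loop $\lambda$ in $K$.

Suppose Manning's criterion fails for $K$. Then for arbitrarily large $\Delta$ there are a geodesic $\gamma$, a vertex $m$ on it, and a path $\gamma'$ with the same endpoints that avoids $B_K(m,\Delta)$. Let $\sigma\subset\gamma$ be the segment of length $2t$ centred at $m$, with endpoints $m_\pm$. Put $\lambda=\gamma-\gamma'$ and $f_0=f_\lambda1_{N_D(\sigma)}$.

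The subgroup $K$ is uniformly embedded in $G$. So there is $D_1$, independent of $t$, with the following property when $\Delta$ is large compared with $t$: an edge within $D+1$ of both $\sigma$ and the rest of $\lambda$ lies within $D_1$ of $m_-$ or $m_+$. By (4),
$$p(\sigma)-\delta f_0=b_-+b_+,\qquad \operatorname{supp}b_\pm\subset B(m_\pm,D_1).$$
Thus $db_-+db_+=m_-w-m_+w$. For large $t$, the terms near $m_-$ and those near $m_+$ have disjoint supports. So $db_-=m_-w$, contradicting $\omega\ne0$. Hence $K$ is virtually free.

**Finite index.** We first show that $G$ is $FP_2$ over $k$. Choose a linear functional $Z$ on finite $2$-cochains that kills $dc$ for all finite $c$ and has $Z(w)=1$. Then $Z(xw)=1$ for all $x\in K$.

Let $y$ be an $R'$-closed cochain with arbitrary support, where $R'$ is large. It has a primitive $U$ on each ball of radius $R'/3$. For a function $f$, write $f^-(e)$ and $f^+(e)$ for its values at the initial and terminal vertices of the edge $e$. For finite $c$, define a finite $2$-cochain by
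$$(c\cdot y)(\beta)=\langle U^-c,\partial\beta\rangle,$$
where $U$ is normalised to vanish at the base vertex $v_\beta$ of the cell $\beta$. Put $\Psi(c)=Z(c\cdot y)$.

The product rule $\delta(fU)=U^-\delta f+f^+y$ gives $\delta f\cdot y=-d(f^+y)$. So $\Psi(\delta f)=0$ for finite $f$.

For $c=xp_s$, choose one primitive $U$ on a large ball about $x$. Then
$$(c\cdot y)(\beta)=d(U^-c)(\beta)-U(v_\beta)\,(xw-xsw)(\beta).$$
Set $\psi(x)=Z\big(\beta\mapsto(U(v_\beta)-U(x))\,(xw)(\beta)\big)$, which does not depend on the choice of local primitive. We obtain
$$\Psi(xp_s)=U(xs)-U(x)+\psi(xs)-\psi(x).$$
Sum this around a loop $\lambda$ of $K$, realised in $X$ by geodesic segments. The result is
$$\langle y,\lambda\rangle=\Psi(p(\lambda))=\Psi(\delta f_\lambda)=0.$$
Since $K$ has finite index, every loop of $X$ differs from such a loop by a sum of loops of bounded length. So every $R'$-closed cochain is exact. Thus $H_1(X_{R'};k)=0$, and $G$ is $FP_2$ over $k$.

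By our choice of $R$, the chain complex of $X_R$ now extends to a free resolution of $k$. The cochain $w$ vanishes on every finite $2$-cycle, because it is cohomologous to translates of itself supported arbitrarily far away. So $\omega$ is a nonzero $K$-fixed element of $H^2(G;kG)\cong H^2(K;kK)$. Bowditch's theorem applies. ∎

**Proof of Theorem C(c).** Suppose quasi-circles $C_n$ coarsely separate $G$. By Lemma 2, their classes are nonzero for large $n$. After translating and passing to a subsequence, they have the same class and satisfy (3).

Uniform circles in a space quasi-isometric to a tree have bounded length. Indeed, both arcs between two antipodal points must pass near the midpoint of a geodesic joining those points. So $K$ is not virtually free, and Proposition 3 shows that $G$ is virtually a surface group.

The converse follows by taking round circles in the Euclidean or hyperbolic plane. ∎

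## 7. Proof of Theorem C(b)

A two-ended edge group coarsely separates, as does a geodesic in the Euclidean or hyperbolic plane. This gives one implication.

For the other, suppose a quasi-line coarsely separates $G$ and $G$ is not virtually a surface group. It suffices to find an essential wall at finite Hausdorff distance from an infinite cyclic subgroup $J$.

To see this, note that $X\setminus N_a(J)$ has finitely many $J$-orbits of components. An essential wall therefore gives two deep components for large $a$. Since $G$ is one-ended, each has infinite frontier and so has nontrivial stabiliser in $J$. A finite-index subgroup $J'\le J$ preserves both. Then $J'\backslash X$ has at least two ends, and [DS] applies.

### A recurrent family of walls

Consider essential walls of a fixed type, indexed by $\mathbb Z$, with $f=1_A$ and $\ell(0)=1$. They form a compact space under pointwise convergence, because $w_0$ is locally constant and Lemma 2 applies. The shift, which reindexes and then translates, acts on this space. Choose a nonempty minimal closed invariant subset $\Sigma$.

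Let $\omega$ be the class of a member of $\Sigma$, and take $K$ and $Y$ as in (3). By Proposition 3, $K$ has infinite index and is virtually free. Let $\mathcal L$ be the set of translates of members of $\Sigma$ that have class $\omega$ and satisfy (3). This set is closed, and is invariant under $K$ and under reindexing.

By minimality, each $L\in\mathcal L$ is a limit of walls $g^{-1}L[t]$ with $t\to+\infty$. Here $L[t]$ is $L$ reindexed to start at $t$, and $g=\ell(t)\ell(0)^{-1}$. Sufficiently close approximations have the same $w_0$, so $g$ fixes $\omega$. Then (3) gives $g\in K$. Call these elements $g$ *returns* of $L$.

A uniform line in a tree stays uniformly close to a geodesic and moves coarsely monotonically along it. So each line of $\mathcal L$ has two distinct ends in $\partial K$. If infinitely many elements of $K$ preserve this pair, the line is at finite Hausdorff distance from a cyclic subgroup, and we are done. We therefore assume:

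> **(F)** For every line of $\mathcal L$, the pair of its ends has finite stabiliser in $K$.

Choose $a$ so that every $\partial A$ arising from $\mathcal L$ lies in $N_a(K)$. As in §6, choose a $K$-equivariant map $\eta$ from $G$ to the set of deep components of $X\setminus N_a(K)$, with $d(x,\eta(x))$ bounded. We require $x\in\eta(x)$ whenever $x$ lies in a deep component.

Replace each $A$ by $\{x:\eta(x)\subset A\}$, and call the resulting family $\Omega$. This replacement is continuous and equivariant, and it changes $A$ only uniformly near $\ell$. The family has two properties:

* Every nonempty Boolean combination of members of $\Omega$ contains a deep component of $X\setminus N_a(K)$.
* For some $r_1$, we have $\partial A\subset N_{r_1}(\ell)$, and every ball $B(\ell(t),r_1)$ meets both $A$ and its complement. The latter follows by compactness.

### Tails

Fix $A_0\in\Omega$ with line $\ell_0$. Put $o=\ell_0(0)$ and
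$$I_\rho=\{A\in\Omega: A\cap B(o,\rho)=A_0\cap B(o,\rho)\}.$$
For $\rho\ge r_1$ this set is compact, and we index the lines of its members to start near $o$.

Call two edges *neighbours* if they are within $\kappa=2r_1+r$ of each other. Remove from $\partial A$ a sufficiently large fixed ball about $o$. By uniformity, what remains has exactly two infinite components for the neighbour relation, one along each end of $\ell$. Call them the *tails* of $A$.

The other edges of $\partial A$ lie in a fixed ball. By following $\ell$, one sees that two edges of a tail are joined in it within a ball whose radius depends only on their distances from $o$. So for large $\rho$ we can label the tails of all $A\in I_\rho$ consistently with those of $A_0$, and write
$$\delta1_A=c^-(A)+c^0+c^+(A).$$
Here $c^0$ is finite and independent of $A$, and the restrictions $c^\pm(A)$ to the tails depend continuously on $A$.

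**Lemma 4.** *For some $A_0$ and $\rho$, the cochain $c^+(A)-c^+(A_0)$ is exact for every $A\in I_\rho$.*

*Proof.* Say that $A,A'$ *cross* if all four corners $A\cap A'$, $A\setminus A'$, $A'\setminus A$ and $G\setminus(A\cup A')$ are nonempty.

**Case 1: some $A,A'\in\Omega$ cross.** Crossing is an open condition. Using returns and (F), we may assume that their lines $\ell,\ell'$ share at most one end. Each unshared end of one line lies eventually on one side of the other set.

We claim that one of the lines has two unshared ends, lying on opposite sides of the other set. If not, choose the side of $A'$ that avoids the unshared ends of $\ell$, and the side of $A$ that avoids the unshared ends of $\ell'$. The boundary of their intersection is bounded or lies near the common half-line. Both this corner and its complement contain deep components. This gives an essential wall indexed by $\mathbb N$, contradicting §5.

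So we may take $A_0=A$, with the forward end of $\ell_0$ in a side $W$ of $A'$ and the backward end outside $W$. For large $\rho$, the line of any $A_1\in I_\rho$ follows $\ell_0$ until it is far from $\ell'$ in both directions. As $K$ is quasi-isometric to a tree, it cannot return near $\ell'$. Thus, outside a ball independent of $\rho$, both tails of $A_1$ are far from $\ell'$, the forward tail lies in $W$, and the backward tail lies outside $W$.

Put $u=1_{A_1}-1_{A_0}$. For large $\rho$, the cochain $\delta u$ vanishes on the connected set $N_{r+r_1}(\ell')$. This set meets $B(o,\rho)$, so $u$ vanishes on it. In particular $u$ vanishes at both ends of every edge of $\partial W$. Therefore
$$\delta(u1_W)=c^+(A_1)-c^+(A_0).$$

**Case 2: no two members of $\Omega$ cross.** Then the members containing a given vertex and omitting another form a chain under inclusion.

Call $A\subsetneq A'$ *adjacent* if no member of $\Omega$ lies strictly between them. Put $r_2=r_1+\kappa+2$. A *witness* for an adjacent pair is a triple $(u,x,v)$ of diameter at most $2r_2+r$ with
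$$u\in A,\qquad x\in A'\setminus A,\qquad v\notin A'.$$
A witness determines its pair. In the chain of members containing $u$ and omitting $v$, the set $A$ is the largest omitting $x$, and $A'$ is the smallest containing $x$.

Witnesses lie near $K$, so they form finitely many $K$-orbits. Hence there are finitely many orbits of pairs that have a witness. By (F), each pair has finitely many witnesses. So there is a constant $M$ such that any two witnesses of the same pair are within distance $M$.

Take any $A_0$, and let $A\subsetneq A'$ be an adjacent pair in $I_\rho$. Suppose that $c^+(A)\ne c^+(A')$ and $c^-(A)\ne c^-(A')$. Move along the line of $A$ in each direction, until the first ball $B(\ell(t),r_2)$ on which $A$ and $A'$ differ. That ball and the preceding one together contain a witness. For large $\rho$, the two witnesses found are more than $M$ apart, a contradiction.

So for large $\rho$, every adjacent pair in $I_\rho$ agrees in $c^+$ or in $c^-$. In either case $c^+(A)-c^+(A')$ is exact.

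For any loop $\beta$, the function $A\mapsto\langle c^+(A),\beta\rangle$ is locally constant on the compact chain $I_\rho$. Suppose it takes different values at $A_1\subset A_2$. Let $A$ be the largest member between them with the same value as $A_1$. Let $A'$ be the smallest member above $A$ with a different value. These are adjacent, contradicting the previous paragraph. So the function is constant for every $\beta$. ∎

### A periodic wall

Take $A_0$ from Lemma 4, and write $c^+=c^+(A_0)$. For a sufficiently close return $g$, we have $g^{-1}A_0\in I_\rho$. The cochain $g\,c^+(g^{-1}A_0)$ is the restriction of $\delta1_{A_0}$ to a forward tail, so it differs from $c^+$ by a finite cochain. By Lemma 4,
$$c^+-gc^+=q+(\text{exact}),\qquad q\text{ finite}.\tag{5}$$

The elements of $K$ that satisfy (5) for some $q$ form a subgroup, and we have just shown that it is infinite. Since $K$ is virtually free, we may choose $g$ of infinite order in this subgroup.

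For a fixed loop $\beta$, we have $\langle g^ic^+,\beta\rangle=0$ when $|i|$ is large. Indeed, $g^{-i}\beta$ is then far from $o$, so it cannot meet both the forward tail and the rest of $\partial A_0$. Summing the translates of (5) therefore shows that
$$\sum_{i\in\mathbb Z}g^iq\qquad\text{and}\qquad\sum_{i\ge0}g^iq-c^+$$
are both exact.

The first statement says that the map $i\mapsto g^i$, with the cochains $g^iq$, is a wall. The second says that its class is $[dc^+]$. This is the class of the essential wall defined by $A_0$ along $\ell_0$, so it is nonzero. By Lemma 2, the wall along $\langle g\rangle$ is essential. This completes the proof of Theorem C. ∎
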